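\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\downto}{\downarrow}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title[Initial metric spaces for Ricci flow on surfaces]{The metric spaces from which a two-dimensional Ricci flow can start}
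\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact metric spaces of finite box dimension arise as the Gromov--Hausdorff limit, as $t\downto0$, of a smooth Ricci flow on a given closed oriented surface. They are exactly the limits of Riemannian metrics of bounded area on that surface. No curvature hypothesis is involved. In particular the Ricci flow can be started from Finsler surfaces, and from Reshetnyak surfaces with cusps. The case of cusps had been left open, and we show that there the flow issuing from the area measure can fail to attain the distance. The proof encodes a metric space as a measure on a Riemann surface and then flows the measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Si$ be a closed connected oriented surface and let $X$ be a compact metric space, for instance $\Si$ with a rough length metric. One can ask:
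\begin{quote}
\em Is there a smooth Ricci flow $g(t)$ on $\Si$, for $t\in(0,T)$, such that $(\Si,d_{g(t)})$ converges to $X$ in the Gromov--Hausdorff sense as $t\downto0$?
\end{quote}
The equation is $\partial_tg=-2Kg$, with $K$ the Gauss curvature. By Gauss--Bonnet the area changes at the constant rate $-4\pi\chi(\Si)$. So a positive answer forces $X$ to be a limit of surfaces of bounded area.

If $X$ comes with a conformal structure and an area measure, there is an obvious candidate for $g(t)$. Topping and Yin \cite{TY} showed that every nontrivial nonatomic Radon measure $\mu$ on a Riemann surface starts a conformal Ricci flow, in the sense that the volume measures $\mu_{g(t)}$ converge weakly to $\mu$. One may hope that the distances converge as well.

A natural test is the class of \emph{Reshetnyak surfaces}, or surfaces of bounded integral curvature. These are the metrics on $\Si$ that are uniform limits of Riemannian distances with $\int|K|\,dA$ bounded \cite{AZ,Resh}. A point at which the curvature measure has an atom of mass $2\pi$ is called a \emph{cusp}. Existence of a flow is known when there are no cusps \cite{DGGZ,FRA}, and Flaim and Royo Abrego \cite{FRA} leave open whether cusps can be allowed. Our first result is that the obvious candidate can fail.

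\begin{theorem}[A cusp can separate distance from area]\label{cusp_thm}
There is a Reshetnyak surface $(S^2,d)$, smooth except at one cusp, for which no smooth Ricci flow $g(t)$ on $S^2$, $t\in(0,T)$, satisfies both
$$d_{g(t)}\to d\ \text{ uniformly}\qquad\text{and}\qquad\mu_{g(t)}\weakto\cH^2_d\qquad\text{as }t\downto0.$$
The conformal Ricci flow starting from $\cH^2_d$ has $\limsup_{t\downto0}\diam(S^2,g(t))=\infty$.
\end{theorem}

Uniform convergence of distances together with a bound on $\int|K|\,dA$ implies weak convergence of areas \cite[Chapter VIII]{AZ}. So this surface is not the uniform initial limit of any flow with bounded total curvature.

The failure lies in the choice of conformal structure and measure. If we are free to choose both, then the area bound is the only obstruction in finite dimensions. We say that $X$ has \emph{finite box dimension} if there are $C$ and $D$ such that, for every $\ep\in(0,1]$, it can be covered by $C\ep^{-D}$ balls of radius $\ep$.

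\begin{theorem}[Main existence theorem]\label{main_thm}
Let $X$ be a compact metric space of finite box dimension. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is the Gromov--Hausdorff limit of a sequence of smooth Riemannian metrics on $\Si$ with uniformly bounded area.
\item[(b)] $X$ is the Gromov--Hausdorff limit as $t\downto0$ of a smooth Ricci flow on $\Si$.
\item[(c)] There is a continuous surjection $h:\Si\to X$ and, for every $T<\infty$, a smooth Ricci flow $g(t)$ on $\Si$, $t\in(0,T)$, such that
$$d_{g(t)}(x,y)\to d_X(h(x),h(y))\quad\text{uniformly on }\Si\times\Si\text{ as }t\downto0.$$
\end{enumerate}
\end{theorem}

Clearly (c) implies (b), and we have seen that (b) implies (a). The content is that (a) implies (c). The flow is far from unique: we obtain uncountably many, with different areas and the same map $h$. We do not know whether the hypothesis on the box dimension can be dropped.

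\begin{corollary}\label{examples_cor}
Statement (c) holds for each of the following spaces $X$.
\begin{enumerate}
\item[(i)] Any length space homeomorphic to $\Si$ that has finite Hausdorff $2$-measure and finite box dimension. This includes all reversible Finsler metrics and all Ahlfors $2$-regular length metrics on $\Si$.
\item[(ii)] Any Reshetnyak surface homeomorphic to $\Si$, with or without cusps.
\item[(iii)] For $\Si=S^2$, any compact $\R$-tree of finite box dimension.
\end{enumerate}
\end{corollary}

Thus a smooth Ricci flow can emerge from a flat torus with the $\ell^\infty$ norm, or from a tree of arbitrarily large Hausdorff dimension. The map $h$ cannot in general be a homeomorphism, even if $X$ is a surface; see Remark \ref{injective_rmk}.

The proof rests on the central idea of \cite{TY}: the initial datum of a two-dimensional Ricci flow should be a measure, and the flow smooths it on the scale at which it has mass $t$. It was also observed in \cite[Theorem 1.5]{TY} that such a measure can contain mass that the distance does not see. We use this freedom to design a measure with a prescribed distance. In Section \ref{distance_sect} we identify $\lim_{t\downto0}d_{g(t)}$ whenever the measure does not concentrate too strongly. In Section \ref{main_sect} we build the conformal structure and the measure. We do so by opening up a dense network of geodesics into flat strips. The strips make the chosen geodesics visible to the flow. Their widths record the area lying beyond them, and this prevents the concentration responsible for Theorem \ref{cusp_thm}.

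Earlier constructions of Ricci flows from metric spaces have typically relied on curvature control. Simon \cite{Simon} and Simon--Topping \cite{ST} treated noncollapsed three-dimensional limits with a lower Ricci bound. Richard \cite{Richard} treated Alexandrov surfaces with curvature bounded below. The closest results to ours are those of Deruelle, Guedj, Guenancia and Zeriahi \cite{DGGZ}, who study K\"ahler--Ricci flows coming out of metric spaces, and of Flaim and Royo Abrego \cite{FRA}. On surfaces, both reach bounded integral curvature without cusps.

Several of our tools are borrowed. The pseudo-distance $d_\mu$ below is the intrinsic distance of Dirichlet form theory, and Sturm \cite{Sturm} showed how to alter such a distance using a dense family of thin channels. Logarithmic nonconcentration conditions give diameter bounds in K\"ahler geometry \cite{Li,GGZ}. Opening a geodesic into a strip is a form of grafting, and the domain in Section \ref{thicken_sect} is modelled on the coding of a tree by its contour function \cite{Duq}.

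\section{A priori bounds for Ricci flows on surfaces}\label{bounds_sect}

In this section and the next, $g_0$ is a metric of constant curvature $\kappa$ on $\Si$. The symbols $B_r$, $d_0$, $dA$, $\Delta$ and $|\cdot|$ refer to $g_0$. A conformal Ricci flow $g(t)=u(t)g_0$ solves
\begin{equation}\label{flow_eq}
\partial_tu=\Delta\log u-2\kappa .
\end{equation}

\subsection{Flows from measures}

We use the following results from \cite[Theorems 1.2 and 2.1, Lemmas 3.2, 4.2 and 4.3]{TY}.

\begin{theorem}[\cite{TY}]\label{TY_thm}
{\rm(i)} Let $\mu$ be a nontrivial nonatomic Radon measure on $\Si$, and let $g_j(t)=u_j(t)g_0$ be smooth Ricci flows on a common interval $[0,T')$ with $\mu_{g_j(0)}\weakto\mu$. Then there are $T_0,c>0$ and a subsequence such that $u_j\geq ct$ on $\Si\times[0,T_0]$ and $g_j(t)$ converges smoothly locally on $\Si\times(0,T_0)$ to a Ricci flow $g(t)$. We have $\mu_{g(t)}\weakto\mu$ as $t\downto0$. The flow extends until time $\mu(\Si)/8\pi$ if $\Si=S^2$, and for all time otherwise.

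{\rm(ii)} Let $g(t)=u(t)|dz|^2$ be a smooth Ricci flow on a Euclidean disc $D_{2r}$, for $t\in[0,T')$. Then, with $C$ universal,
$$\Vol_{g(t)}(D_r)\leq\Vol_{g(0)}(D_{2r})+Ct .$$
If moreover $2\pi t\geq\Vol_{g(0)}(D_{2r})$, then $u(t)\leq Ct/r^2$ on $D_r$.
\end{theorem}

The flow in (i) is the only conformal flow attaining $\mu$, and ordered measures give ordered flows \cite[Theorems 1.1 and 1.2]{TYu}; see also \cite{DL}. We call it \emph{the flow starting from $\mu$}.

\subsection{Diffuse measures}

We call a finite measure $\mu$ on $\Si$ \emph{diffuse}, with constants $\Lambda,\al>0$, if
\begin{equation}\label{diffuse}
\mu(B_r(x))\leq\Lambda|\log r|^{-1-\al}\qquad\text{for all }x\in\Si,\ 0<r\leq\tfrac12 .
\end{equation}
For any finite measure $\mu$ define
$$\cF(\mu):=\{f\in W^{1,2}(\Si):\ |df|^2dA\leq\mu\}.$$
This class depends on $g_0$ only through its conformal structure. If $\mu$ is the volume measure of a smooth conformal metric, it consists of the $1$-Lipschitz functions of that metric. By weak lower semicontinuity of the Dirichlet integral,
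\begin{equation}\label{closed}
f_j\in\cF(\mu_j),\quad f_j\to f\text{ in }L^2,\quad\mu_j\weakto\mu\qquad\Longrightarrow\qquad f\in\cF(\mu).
\end{equation}
The same holds if $f_j\in\cF(\mu_j)$ is understood with respect to metrics converging smoothly to $g_0$.

\begin{lemma}\label{cts_lem}
If $\mu$ is diffuse, then every $f\in\cF(\mu)$ has a continuous representative, and
$$|f(x)-f(y)|\leq C|\log d_0(x,y)|^{-\al/2}\qquad\text{for }d_0(x,y)\leq\tfrac12 ,$$
where $C$ depends only on $g_0$, $\Lambda$ and $\al$.
\end{lemma}

\begin{proof}
Write $f_{x,r}$ for the average of $f$ over $B_r(x)$. For small $r$ and $r'\in[r^2,r]$, the Poincar\'e inequality on the two balls and Cauchy--Schwarz along the rays between them give
$$|f_{x,r}-f_{x,r'}|\leq C\big(1+\log\tfrac r{r'}\big)^{1/2}\mu(B_r(x))^{1/2}\leq C|\log r|^{-\al/2}.$$
Iterating $r\mapsto r^2$ produces a geometric series. So the averages converge at every $x$, to a value within $C|\log r|^{-\al/2}$ of $f_{x,r}$. If $d_0(x,y)=r$, the Poincar\'e inequality on $B_{2r}(x)$ gives $|f_{x,r}-f_{y,r}|\leq C\mu(B_{2r}(x))^{1/2}$.
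\end{proof}

For diffuse $\mu$ we therefore have a continuous pseudo-distance
$$d_\mu(x,y):=\sup\{f(x)-f(y):\ f\in\cF(\mu)\}.$$
Note that every $f\in\cF(\mu)$ is locally constant off $\supp\mu$. If $\mu\neq0$, it follows that
\begin{equation}\label{support}
\text{for each $x\in\Si$ there is $x'\in\supp\mu$ with }d_\mu(x,x')=0 .
\end{equation}
Indeed, if $x\notin\supp\mu$, take $x'$ on the boundary of the component of $\Si\setminus\supp\mu$ containing $x$.

\begin{lemma}\label{preserve_lem}
Let $g(t)=u(t)g_0$ be a smooth Ricci flow for $t\in[0,T_0]$, where $T_0\leq1$. Suppose that $\mu_{g(0)}$ is diffuse with constants $\Lambda,\al$, and set $\beta=1/(1+\al)$. Then for $t\in(0,T_0]$ we have $\log u(t)\leq Ct^{-\beta}$, and $\mu_{g(t)}$ is diffuse with constants $C,\al$. Here $C$ depends only on $g_0$, $\Lambda$ and $\al$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{TY_thm}(ii) in a fixed finite isothermal atlas. Set $r_t=\exp(-C_1t^{-\beta})$. If $C_1$ is large, then by \eqref{diffuse} every coordinate disc of radius $2r_t$ has initial volume at most $2\pi t$. Hence $u(t)\leq Ct/r_t^2$, which gives the first claim.

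It suffices to check \eqref{diffuse} for small $r$. If $r\geq r_t$, then $t\leq C|\log r|^{-1-\al}$, and so
$$\mu_{g(t)}(B_r)\leq\mu_{g(0)}(B_{Cr})+Ct\leq C|\log r|^{-1-\al}.$$
If $r<r_t$, then
$$\mu_{g(t)}(B_r)\leq Ct(r/r_t)^2\leq C|\log r_t|^{-1-\al}(r/r_t)^2\leq C|\log r|^{-1-\al},$$
because $r^2|\log r|^{1+\al}$ is increasing for small $r$.
\end{proof}

\section{The distance at time zero}\label{distance_sect}

\begin{proposition}\label{distance_prop}
If $\mu$ is a nontrivial diffuse measure and $g(t)$ is the flow starting from $\mu$, then $d_{g(t)}\to d_\mu$ uniformly as $t\downto0$.
\end{proposition}

\begin{proof}
Let $P_\tau$ be the heat semigroup of $g_0$. Take $\tau_j\downto0$, and let $g_j(t)=u_j(t)g_0$ be the smooth flows with $u_j(0)=e^{2|\kappa|\tau_j}P_{\tau_j}\mu$. In constant curvature, $P_\tau$ commutes with averaging over small balls, so the measures $\mu_{g_j(0)}$ are diffuse with uniform constants. They converge weakly to $\mu$. By Theorem \ref{TY_thm}(i) and Lemma \ref{preserve_lem}, we may assume that $g_j(t)\to g(t)$ on some interval $(0,T_0)$, that
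\begin{equation}\label{log_bd}
|\log u_j(t)|\leq Ct^{-\beta}\qquad\text{with }\beta<1,
\end{equation}
and that the measures $\mu_{g_j(t)}$ and $\mu_{g(t)}$ are diffuse with uniform constants.

By Lemma \ref{cts_lem}, the distances $d_{g(t)}$ are equicontinuous and uniformly bounded. Let $d_*$ be their uniform limit along some sequence $t_i\downto0$. It suffices to show that $d_*=d_\mu$. By \eqref{closed} we have $d_*(x,\cdot)\in\cF(\mu)$ for each $x$, so $d_*\leq d_\mu$.

For the reverse inequality, fix $f\in\cF(\mu)$. Solve $\partial_tf_j=\Delta_{g_j(t)}f_j$ with $f_j(0)=P_{\tau_j}f$. The Bakry--\'Emery estimate $|dP_\tau f|^2\leq e^{-2\kappa\tau}P_\tau|df|^2$ shows that $f_j(0)$ is $1$-Lipschitz for $g_j(0)$. Along a Ricci flow, Bochner's formula reads
$$(\partial_t-\Delta_{g_j})|df_j|_{g_j}^2=-2|\nabla^2f_j|_{g_j}^2,$$
cf.\ \cite{MT}. So $f_j(t)$ is $1$-Lipschitz for $g_j(t)$. Also $|f_j|\leq\sup|f|$ and $\|df_j(t)\|_{L^2}\leq C$.

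We claim that $f_j(t)$ remembers $f$. By \eqref{flow_eq},
$$\frac d{dt}\int(u_j\log u_j-u_j)\,dA=-\int|d\log u_j|^2dA-2\kappa\int\log u_j\,dA .$$
The areas are bounded, so \eqref{log_bd} gives $\int_t^{2t}\|d\log u_j\|_{L^2}^2\leq Ct^{-\beta}$. Using Cauchy--Schwarz and summing over dyadic time intervals, we obtain
$$\int_0^t\|d\log u_j\|_{L^2}\leq Ct^{(1-\beta)/2}.$$
For any smooth function $\psi$,
\begin{align*}
\Big|\frac d{dt}\int\psi f_ju_j\,dA\Big|&=\Big|\int\big(\langle d\psi,df_j\rangle+\langle d(\psi f_j),d\log u_j\rangle+2\kappa\psi f_j\big)dA\Big|\\
&\leq C\big(1+\|d\log u_j\|_{L^2}\big),
\end{align*}
where $C$ now depends also on $\psi$ and $f$. For fixed $t$, a subsequence of $f_j(t)$ converges uniformly to a function $f_t$ that is $1$-Lipschitz for $g(t)$. Since $f_j(0)\to f$ uniformly, integrating in time gives
$$\Big|\int\psi f_t\,d\mu_{g(t)}-\int\psi f\,d\mu\Big|\leq Ct^{(1-\beta)/2}.$$

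A subsequence of $f_{t_i}$ converges uniformly to some $\tilde f\in\cF(\mu)$ that is $1$-Lipschitz for $d_*$. The last estimate gives $\tilde f\mu=f\mu$. So $\tilde f=f$ on $\supp\mu$, and then everywhere by \eqref{support}. Hence $f(x)-f(y)\leq d_*(x,y)$, and $d_\mu\leq d_*$.
\end{proof}

\section{The proof of the main existence theorem \ref{main_thm}}\label{main_sect}

The remaining task does not involve Ricci flow.

\begin{proposition}\label{encode_prop}
Suppose that $X$ has finite box dimension and satisfies (a). Then there are a constant curvature metric $g_0$ on $\Si$, a diffuse measure $\mu$ and a continuous surjection $h:\Si\to X$ such that $d_\mu(x,y)=d_X(h(x),h(y))$ for all $x,y\in\Si$.
\end{proposition}

Granting this, take a smooth embedded closed curve $\gamma\subset\Si$ and $\lambda>0$, and set $\mu_\lambda=\mu+\lambda\,\cH^1\llcorner\gamma$. This measure is nontrivial and diffuse. Since the added part is singular, $\cF(\mu_\lambda)=\cF(\mu)$. By Proposition \ref{distance_prop}, the flow starting from $\mu_\lambda$ has the limit required in (c). For all large $\lambda$ it exists beyond time $T$. So Theorem \ref{main_thm} follows from Proposition \ref{encode_prop}, whose proof occupies the rest of the section.

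\subsection{Graphs in the approximating surfaces}

As a limit of length spaces, $X$ is a length space. By scaling we may assume that $\diam X\leq1$. Set $\ep_k=2^{-k}$. Choose finite sets
$$\{z_0\}=Z_0\subset Z_1\subset\cdots\subset X$$
such that $Z_k$ is $\ep_k^2$-dense and $|Z_k|\leq C^{k+1}$. This is the only use of the box dimension. Here and below, $C$ is independent of $k$ and $n$.

Let $\Si_n=(\Si,g_n)$ be the surfaces from (a). After a small perturbation they are real analytic. Passing to a subsequence, we can realise $X$ and all the $\Si_n$ in one compact metric space $(\mathcal X,d)$, with $\Si_n$ within Hausdorff distance $\ep_n^2$ of $X$. For $z\in Z_n$ choose $z^n\in\Si_n$ with $d(z,z^n)\leq\ep_n^2$, and put $o=z_0^n$. We fix $n\geq1$ until Section \ref{limit_sect}.

We define graphs $\Ga_0\subset\cdots\subset\Ga_n$ in $\Si_n$, each a union of minimising geodesics. If $\Si=S^2$, let $\Ga_0=\{o\}$. Otherwise, the cut locus of $o$ is a finite graph \cite{Myers} whose first Betti number is twice the genus. Choose a point inside each of its edges that lies outside a maximal subtree. Let $\Ga_0$ consist of the minimising geodesics from $o$ that reach these points, one from each side. Then $\Ga_0$ carries $\pi_1(\Si)$.

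For $1\leq k\leq n$, obtain $\Ga_k$ from $\Ga_{k-1}$ by adding the following minimising geodesics:
\begin{itemize}
\item one from $z^n$ to $\tilde z^n$, whenever $z,\tilde z\in Z_k$ and $d(z,\tilde z)\leq2\ep_k$;
\item one from each of a set of points, spaced $\ep_k$ apart along each geodesic of $\Ga_{k-1}$ and starting at its endpoint, to a nearest $z^n$ with $z\in Z_k$.
\end{itemize}
All the new geodesics have length at most $C\ep_k$.

\begin{lemma}\label{graph_lem}
For $1\leq k\leq n$:
\begin{enumerate}
\item $\Ga_k$ has at most $C^k$ vertices and edges, and total length at most $C^k$.
\item Every point of $\Ga_k$ is joined in $\Ga_k$ to $\Ga_{k-1}$ by a path of length at most $C\ep_k$.
\item Any $x,y\in\Ga_{k-1}$ are joined in $\Ga_k$ by a path of length at most $d(x,y)+C\ep_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_k$ be the sum of $1+\text{length}/\ep_k$ over the geodesics of $\Ga_k$. Then $M_k\leq CM_{k-1}+C|Z_k|^2$, so $M_k\leq C^k$. Two minimising geodesics meet in a common segment or in at most two points. This proves (1).

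For (2), note that each $z\in Z_k$ is within $\ep_{k-1}^2\leq2\ep_k$ of $Z_{k-1}$.

For (3), first join $x$ and $y$ to points $z^n$ and $\tilde z^n$, with $z,\tilde z\in Z_k$, by paths in $\Ga_k$ of length at most $C\ep_k$. Divide a geodesic of $X$ from $z$ to $\tilde z$ into at most $1/\ep_k$ pieces of length at most $\ep_k$, and move the division points to nearest points of $Z_k$. Consecutive points are then at most $2\ep_k$ apart, so they are joined in $\Ga_k$. Each piece contributes an error of at most $4\ep_k^2$.
\end{proof}

One further level accounts for the area. By the Vitali covering theorem there are disjoint closed geodesic discs $D_1,\dots,D_J$ in $\Si_n\setminus\Ga_n$ that cover all of the area except at most $1/n$. We take their radii $a_j\leq\ep_n$ so small that the discs are almost Euclidean. Then
\begin{equation}\label{area}
\textstyle\sum_ja_j^2\leq C .
\end{equation}
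This is the only use of the area bound.

Each $D_j$ is within distance $C\ep_n$ of $\Ga_n$. By making detours around slightly larger disjoint discs, we can join a point of $\partial D_j$ to $\Ga_n$ by a piecewise geodesic path of length at most $C\ep_n$ that otherwise avoids all the $D_i$. In the union of these paths, choose a forest of shortest paths from their starting points to $\Ga_n$. Let $\Ga_{n+1}$ be the union of $\Ga_n$ and this forest. Each $D_j$ touches $\Ga_{n+1}$ at exactly one leaf, which we call a \emph{cell}.

Next we cut the graphs open. Put $\Ga_{-1}=\{o\}$. For each $k\leq n$, choose in $\Ga_k$ a forest of shortest paths from the vertices to $\Ga_{k-1}$. Cut every edge of $\Ga_k$ that lies neither in this forest nor in $\Ga_{k-1}$, at a point that is not a vertex of $\Ga_{n+1}$. The two leaves created by a cut are called \emph{twins}. This turns the graphs into trees $T_0\subset\cdots\subset T_{n+1}$, rooted at $o$. By Lemma \ref{graph_lem}(2), every point of $T_k$ is within tree distance $C\ep_k$ of $T_{k-1}$.

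Choose vertex sets $V_0\subset\cdots\subset V_{n+1}$ for these trees, containing all branch points, corners and leaves. For $k\leq n$ we require that $V_k$ contains the points $z^n$ with $z\in Z_k$, that the edges of $T_k$ have length at most $\ep_k$, and that $|V_k|\leq C^{k+1}$. The \emph{level} of a vertex $v$ is the least $k$ with $v\in V_k$. Fix $p\geq1$, independent of $n$, such that
$$w_k:=\ep_k^p\qquad\text{satisfies}\qquad w_k|V_k|\leq C\ep_k\quad\text{for }k\leq n.$$

\subsection{Thickening the graphs}\label{thicken_sect}

Give each vertex a weight:
$$w(v)=\begin{cases}w_k&\text{if $v$ has level }k\leq n,\\ a_j^2&\text{if $v$ is the cell of }D_j,\\ \ep_n/|V_{n+1}|&\text{otherwise.}\end{cases}$$
By \eqref{area}, the total weight is at most $C$. The vertices of level greater than $k$ that are not cells have total weight at most $C\ep_k$.

We now draw $T_{n+1}$ as a polygon in the $(y,s)$-plane. Choose closed intervals $I_v$ of the $y$-axis, with $I_o$ starting at $0$ and
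$$|I_v|=w(v)+\sum_{\text{children $v'$ of $v$}}|I_{v'}| .$$
Place the intervals of the children disjointly in the interior of $I_v$, in the order in which their edges leave $v$ in the oriented surface $\Si_n$. Define heights by $b_o=0$ and $b_{v'}=b_v+w(v)+\ell_{v'}$, where $\ell_{v'}$ is the length of the edge from $v$ to its child $v'$. Set
$$Q_v=I_v\times[b_v,b_v+w(v)],\qquad E_v=I_v\times[b_v-\ell_v,b_v]\quad(v\neq o).$$
We call $Q_v$ the \emph{block} of $v$. These rectangles have disjoint interiors. Their union $\Om'$ is a polygon of width and height at most $C$, and it meets each vertical line in a segment rising from $s=0$.

Two properties of $\Om'$ will be used. The first is
\begin{equation}\label{height}
\begin{gathered}\text{for $k\leq n$, every point of $\Om'$ lies vertically above a point of}\\
\text{some block $Q_v$ with $v\in V_k$, at distance at most $C\ep_k$.}\end{gathered}
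\end{equation}
Indeed, descending the tree we reach $V_k$ after length at most $C\ep_k$, and the blocks passed on the way have total height at most $C\ep_k$.

For the second, let $v\in V_k\setminus\{o\}$, where $k\leq n$, and let $v^-$ be its parent in $T_k$ with respect to the vertex set $V_k$. Then
$$R_v:=I_v\times[b_{v^-},b_v+w(v)]\subset\Om'$$
is a rectangle with sides between $w_k$ and $C$. It contains $Q_v$, and it overlaps $Q_{v^-}$ in area at least $w_k^2$. The dependence of $R_v$ on $k$ is suppressed.

The blocks of two twins are congruent squares. Glue their top sides together, respecting orientation, and do this for every pair of twins. The result is a flat surface $\Om$ with boundary. It has the ribbon structure of a regular neighbourhood of $\Ga_{n+1}$.

\begin{lemma}\label{embed_lem}
There is a bi-Lipschitz embedding $\Phi:\Om\to\Si_n$, onto a regular neighbourhood of $\Ga_{n+1}\cup\bigcup_jD_j$, such that $\|D\Phi\|\leq\rho$, where
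$$\rho=\begin{cases}1+1/n&\text{on each }E_v,\\ C/a_j&\text{on the block of the cell of }D_j,\\ 1/n&\text{on every other block.}\end{cases}$$
If $v$ is not a cell, then $\Phi(Q_v)$ lies within $1/n$ of $v$.
\end{lemma}

\begin{proof}
For small $\theta>0$, form the neighbourhood from the discs $D_j$, from discs of radius $\theta$ about the vertices, and from disjoint bands of width comparable to $\theta$ along the edges. Map $E_v$ onto its band using Fermi coordinates, with $s$ running along the edge. As $\theta\to0$, the Lipschitz constant has upper limit at most $1$.

Map each block that is not a cell, or each glued pair of twin blocks, onto its small disc, matching the boundary values already chosen. The ordering of the intervals makes this possible. The Lipschitz constant can be taken to be $O(\theta)$, since $n$ is fixed.

The block of a cell is a square of side $a_j^2$. Map it first onto a trapezium of size $a_j$ whose base has length comparable to $\theta$. Then map the trapezium onto $D_j$, slightly enlarged, so that the base goes to the end of the band. The Lipschitz constant is at most $Ca_j/a_j^2$, uniformly as $\theta\to0$. Finally fix $\theta$ small enough.
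\end{proof}

Let $m=\rho^2\,dy\,ds$. On each vertical line we have $\int\rho^2ds\leq C$, since the line meets at most one cell and $(C/a_j)^2a_j^2\leq C$. Therefore
\begin{equation}\label{projection}
m(S)\leq C\,|\text{projection of $S$ to the $y$-axis}|\qquad\text{for compact }S\subset\Om'.
\end{equation}

Give $\Si_n$ a new conformal structure: the flat structure of $\Om$ on $\Phi(\Om)$, and that of $g_n$ elsewhere. It has bounded dilatation with respect to $g_n$. By the measurable Riemann mapping theorem and uniformisation, there are a constant curvature metric $\hat g_n$ of area $1$ on $\Si$ and a quasiconformal homeomorphism
$$h_n:(\Si,\hat g_n)\to\Si_n$$
that is conformal for the new structure. So $\Psi_n:=h_n^{-1}\circ\Phi$ is a conformal embedding of the interior of $\Om$ into $(\Si,\hat g_n)$.

Let $\mu_n$ be the measure on $\Si$ equal to $(\Psi_n)_\#m$ on $\Psi_n(\Om)$, and to the pull-back of the $g_n$-area elsewhere. The second part has mass at most $1/n$, and $\mu_n(\Si)\leq C$. By conformal invariance of the Dirichlet integral,
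\begin{equation}\label{lip}
d(q,h_n(\cdot))\in\cF(\mu_n)\text{ with respect to }\hat g_n,\qquad\text{for every }q\in\mathcal X .
\end{equation}

\subsection{A capacity estimate}

\begin{lemma}\label{cap_lem}
Let $\psi\geq0$ be continuous on $\Om'$ and smooth in its interior, with $\int|d\psi|^2\,dy\,ds\leq\cE$. For every $k\leq n$,
\begin{equation}\label{cap1}
m(\{\psi\geq1\})\leq C\ep_k\cE+\frac C{w_k}\sum_{v\in V_k}\int_{Q_v}\psi^4\,dy\,ds .
\end{equation}
If $\psi$ vanishes on a subset of $Q_o$ of area $a>0$, then
\begin{equation}\label{cap2}
m(\{\psi\geq1\})\leq C\ep_k\cE+C(a)\,w_k^{-10}\cE^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider a vertical line containing a point where $\psi\geq1$. By \eqref{height}, this point lies on a vertical segment of length at most $C\ep_k$ that has a subsegment of length $w_k$ inside some $Q_v$ with $v\in V_k$. If $\psi\geq\frac12$ on the whole subsegment, then $\int\psi^4ds\geq w_k/16$ there. Otherwise $\psi$ varies by at least $\frac12$ on the segment, so $\int|\partial_s\psi|^2ds\geq1/(C\ep_k)$. Integrating in $y$ and using \eqref{projection} gives \eqref{cap1}.

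Now let $R$ be $Q_o$ or one of the rectangles $R_v$ with $v\in V_k$, and let $\psi_R$ be the average of $\psi$ over $R$. Rescaling the Sobolev--Poincar\'e inequality from the unit square gives
$$\|\psi-\psi_R\|_{L^4(R)}\leq Cw_k^{-1/2}\cE^{1/2}.$$
The rectangles of a vertex and of its parent overlap in area at least $w_k^2$, so their averages differ by at most $Cw_k^{-1}\cE^{1/2}$. The vanishing hypothesis gives $\psi_{Q_o}\leq C(a)\cE^{1/2}$. There are at most $C/w_k$ rectangles. Hence $\psi_R\leq C(a)w_k^{-2}\cE^{1/2}$ for each of them, and
$$\sum_{v\in V_k}\int_{Q_v}\psi^4\,dy\,ds\leq C(a)\,w_k^{-9}\cE^2 .$$
Substituting in \eqref{cap1} gives \eqref{cap2}.
\end{proof}

\subsection{Extracting a limit}\label{limit_sect}

For fixed $k$, the size of $V_k$ is bounded independently of $n$. Pass to a diagonal subsequence along which the following hold for each $k$. The combinatorics of $T_0\subset\cdots\subset T_k$, including the twins and the marked points $z^n$, are eventually constant. The edge lengths and the rectangles $Q_v$ and $R_v$ converge. Each vertex $v\in V_k$ converges in $\mathcal X$ to a point $q_v\in X$. Write $V=\bigcup_kV_k$.

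By a \emph{chart} we mean the interior of the limit of $Q_o$, of some $R_v$, or of a glued pair of twin blocks. Every chart is linked to $Q_o$ by a finite chain of overlapping charts. A compact subset of a chart lies in the corresponding rectangle for all large $n$, so $\Psi_n$ is eventually defined on it. (For twins, we use the coordinates of one twin on the glued pair.)

\begin{lemma}\label{limit_lem}
After composing with diffeomorphisms of $\Si$ and passing to a subsequence, $\hat g_n$ converges smoothly to a constant curvature metric $g_0$. Moreover, on each chart $\Psi_n$ converges locally uniformly to a conformal embedding $\Psi$ into $(\Si,g_0)$.
\end{lemma}

\begin{proof}
Suppose first that $\Si\neq S^2$. The conformal factor of $\Psi_n^*\hat g_n$ is subharmonic, since the curvature is nonpositive, and its integral is at most $1$. So it is locally uniformly bounded in each chart.

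Join the centres of adjacent blocks $Q_v$, $v\in V_0$, by horizontal and vertical segments, and also join the centres of twins. We can do this within fixed compact subsets of the charts. The image under $\Psi_n$ is a connected graph of bounded $\hat g_n$-length that carries $\pi_1(\Si)$. It therefore meets every essential simple closed curve. A very short closed geodesic would have a very long collar, and the graph would miss one of the circles of that collar. So the systole of $\hat g_n$ is bounded below. By Mumford's compactness theorem \cite{Mum}, or Mahler's for the torus, we may assume that $\hat g_n\to g_0$.

The maps $\Psi_n$ are locally uniformly Lipschitz, so they subconverge on every chart. By Hurwitz's theorem each limit is injective or constant. If one were constant, then by the identity theorem all would be the same constant, and the graph above would shrink to a point. This is impossible.

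If $\Si=S^2$, take $\hat g_n=g_0$ round. Normalise by M\"obius maps so that $\Psi_n$ sends three fixed interior points of $Q_o$ to three fixed distinct points. Conformal embeddings with this normalisation subconverge to a conformal embedding \cite[II.5]{LV}, which deals with $Q_o$. By injectivity, outside any small disc in $Q_o$ the maps $\Psi_n$ then omit a fixed open set. So Montel's theorem applies on all the other charts. The limits are nonconstant, again by the identity theorem.
\end{proof}

We may also assume that $\mu_n\weakto\mu$.

\begin{lemma}\label{diffuse_lem}
The measure $\mu$ is diffuse.
\end{lemma}

\begin{proof}
Fix two disjoint closed discs in the interior of $Q_o$. Their images under $\Psi$ are disjoint. So if $r$ is small, any ball $B_{\sqrt r}(x)$ misses the image of one of them under $\Psi_n$, for all large $n$.

Let $\psi$ be a smooth logarithmic cut-off, equal to $1$ on $B_r(x)$ and supported in $B_{\sqrt r}(x)$. Its energy with respect to $\hat g_n$ is at most $\cE:=C/|\log r|$. Apply \eqref{cap2} to $\psi\circ\Psi_n$ and let $n\to\infty$. For every $k$ we obtain
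$$\mu(B_r(x))\leq C\ep_k\cE+C\ep_k^{-10p}\cE^2 .$$
Set $\al=1/(1+10p)$ and choose $k$ with $\ep_k\leq\cE^\al<2\ep_k$. Then $\mu(B_r(x))\leq C\cE^{1+\al}$.
\end{proof}

By \eqref{lip}, Rellich's theorem and a diagonal argument, the functions $d(q,h_n)$ converge almost everywhere for all $q$ in a countable dense subset of $\mathcal X$. So $h_n$ converges almost everywhere to a map $h:\Si\to X$. By \eqref{closed}, we have $d(q,h)\in\cF(\mu)$ for every $q$. Lemma \ref{cts_lem} gives these functions a common modulus of continuity. We may therefore take $h$ to be continuous, and then
\begin{equation}\label{one_side}
d_X(h(x),h(y))\leq d_\mu(x,y)\qquad\text{for all }x,y\in\Si .
\end{equation}

\subsection{Identifying the distance}

For $v\in V$, let $P_v\subset\Si$ be the image under $\Psi$ of the interior of the limit of $Q_v$. For twins, the glued pair of blocks likewise has a connected open image containing both sets.

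If $O\Subset O'$ are open sets that are relatively compact in a chart, then $\Psi(O)\subset\Psi_n(O')$ for large $n$. So Lemma \ref{embed_lem} passes to the limit and gives the following:
\begin{itemize}
\item $h\equiv q_v$ on $P_v$;
\item $\mu$ vanishes on $P_v$, and on the image of each glued pair of twin blocks;
\item $\Psi^*\mu\leq dy\,ds$ on each chart $R_v$.
\end{itemize}
The points $q_v$ include $\bigcup_kZ_k$, which is dense in $X$. So $h$ is surjective.

Let $f\in\cF(\mu)$. Then $f$ takes a constant value $f_v$ on each $P_v$, and twins have the same value. Also $f\circ\Psi$ is $1$-Lipschitz on each $R_v$. Hence, for $v\in V_k\setminus\{o\}$, the difference $|f_v-f_{v^-}|$ is at most the limit of the vertical gap between $Q_{v^-}$ and $Q_v$. This gap is the length of the edge from $v^-$ to $v$, plus the weights of the vertices inside that edge. Those vertices have level greater than $k$ and are not cells.

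Now fix $v,v'\in V$ and take $k$ so large that $v,v'\in V_{k-1}$. Sum the last estimate along a simple path in $\Ga_k$ provided by Lemma \ref{graph_lem}(3). The weights contribute at most $C\ep_k$ in total, so
$$|f_v-f_{v'}|\leq d_X(q_v,q_{v'})+C\ep_k .$$
Let $k\to\infty$ and take the supremum over $f$. By continuity,
\begin{equation}\label{other_side}
d_\mu(x,y)\leq d_X(h(x),h(y))\qquad\text{for }x,y\in P:=\overline{\textstyle\bigcup_{v\in V}P_v}.
\end{equation}

We claim that $\supp\mu\subset P$. Let $B$ be a ball whose closure misses $P$. Choose a smooth function $\psi:\Si\to[0,1]$ that equals $1$ on $B$ and has support disjoint from $P$. For fixed $k$, each of the finitely many integrals $\int_{Q_v}(\psi\circ\Psi_n)^4$, $v\in V_k$, tends to zero as $n\to\infty$. So \eqref{cap1} gives $\mu(B)\leq C\ep_k\int|d\psi|^2dA$. Letting $k\to\infty$ proves the claim.

If $\mu=0$ then $d_\mu\equiv0$, and \eqref{other_side} holds trivially on all of $\Si$. Otherwise, by \eqref{support}, each $x\in\Si$ has a point $x'\in P$ with $d_\mu(x,x')=0$, and then $h(x)=h(x')$ by \eqref{one_side}. So again \eqref{other_side} holds on all of $\Si$. Together with \eqref{one_side}, this proves Proposition \ref{encode_prop}, and with it Theorem \ref{main_thm}. \qed

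\section{Ricci flows originating from rough surfaces and trees}

\begin{proof}[Proof of Corollary \ref{examples_cor}]
In each case we verify (a) and the bound on the box dimension.

(i) Ntalampekos and Romney \cite[Theorem 1.1]{NR} prove that a compact length surface $X$ with $\cH^2(X)<\infty$ is a Gromov--Hausdorff limit of polyhedral surfaces $X_n$ homeomorphic to $X$, with $\limsup_n\cH^2(X_n)\leq C\cH^2(X)$. Rounding off the cone points gives (a).

(ii) Consider a smooth metric on $\Si$ with $\int|K|\,dA\leq\Lambda$ and diameter at most $R$. Fix a point. Let $L(r)$ be the length of the distance circle of radius $r$ about it, and $\nu(r)$ the number of its components. The Fiala--Hartman inequality \cite{Hartman} states that
$$L(r)\leq\int_0^r\Big(2\pi\chi(B_\sigma)-\int_{B_\sigma}K\,dA\Big)d\sigma$$
for almost every $r$. Since $\chi(B_\sigma)\leq2-\nu(\sigma)$, both $L$ and $\int\nu\,dr$ are bounded in terms of $\Lambda$ and $R$. In particular the area is bounded.

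The circle of radius $r$ is covered by $\nu(r)+L(r)/\ep$ balls of radius $\ep$. In each interval $[i\ep,(i+1)\ep]$, choose a radius at which this number is at most its average. The concentric balls of radius $3\ep$, together with one about the base point, cover the surface. For $\ep\leq1$ there are at most
$$1+\frac1\ep\int\Big(\nu+\frac L\ep\Big)dr\leq C\ep^{-2}$$
of them. This covering bound passes to uniform limits.

(iii) A compact $\R$-tree is a limit of finite subtrees. Each of these is a limit of spheres of arbitrarily small area, obtained by replacing the edges with thin tubes.
\end{proof}

\begin{remark}\label{injective_rmk}\rm
Let $X$ be a round sphere with a closed cap collapsed to a point $q$. It falls under Corollary \ref{examples_cor}(i). Suppose that (c) held with $h$ a homeomorphism, and take a conformal coordinate for the flow centred at $h^{-1}(q)$. Because the areas are bounded, Cauchy--Schwarz and Fatou's lemma give arbitrarily small coordinate circles whose images under $h$ are arbitrarily short. But the lengths of small loops in $X\setminus\{q\}$ that surround $q$ are bounded below. So $h$ cannot be a homeomorphism.
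\end{remark}

\section{A cusp for which distance and area cannot both be attained}

\begin{proof}[Proof of Theorem \ref{cusp_thm}]
View $S^2$ as the cylinder $\R\times S^1$, with coordinates $(s,\theta)$, together with the two points $s=\pm\infty$. Set $s_0=0$ and $s_j=s_{j-1}+L_j$, where $L_j=\exp(8^j)$. Let $\phi_0$ be the continuous function with $\phi_0(s)=s$ for $s\leq0$ and $\phi_0(s_j)=-j\log4$, whose graph over $[s_{j-1},s_j]$ is V-shaped with slopes $\mp2^{-j}$. Let $\phi$ be its convolution with an even mollifier supported in $[-1,1]$. Then
$$|\phi-\phi_0|\leq1,\qquad|\phi'|\leq1,\qquad\int|\phi''|\,ds<\infty,\qquad\int e^\phi ds<\infty .$$

The metric $e^{2\phi}(ds^2+d\theta^2)$ is smooth at $s=-\infty$. Its completion adds one point at $s=+\infty$, and we let $d$ be the resulting distance. It is the uniform limit of the smooth metrics obtained by capping off at $s_j$, and these have bounded total curvature. So $(S^2,d)$ is a Reshetnyak surface. Since $\phi'(s)\to0$ as $s\to+\infty$, the added point is a cusp.

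Let $g(t)=u(t)(ds^2+d\theta^2)$ be the flow starting from $\cH^2_d$. By uniqueness it is rotationally symmetric, and its area is at most $\cH^2_d(S^2)<\infty$. For every $i$ we have
$$e^{2\phi(s)}\geq e^{-2}16^{-i}e^{-2|s-s_i|}\geq\tfrac1{32}16^{-i}\sech^2(s-s_i).$$
The right-hand side is the conformal factor of a round sphere. Ordered measures give ordered flows, so $u(s_i,t)\geq\frac1{32}16^{-i}-2t$. At time $t_j=16^{-j}/128$ this gives
$$u(s_{j-1},t_j),\ u(s_j,t_j)\ \geq\ 16^{-j}/64 .$$
On the other hand, the area bound shows that the minimum of $u(\cdot,t_j)$ over $[s_{j-1},s_j]$ is at most $C/L_j$. For large $j$ this minimum is therefore attained at an interior point.

Write $g(t_j)=dr^2+F(r)^2d\theta^2$, with $r=0$ at that point, so that $F=\sqrt u$ and $F'(0)=0$. The standard bound $K\geq-1/(2t)$, see \cite{Chen}, reads $F''\leq F/(2t_j)$. Hence
$$F(r)\leq F(0)\cosh\big(r/\sqrt{2t_j}\big).$$
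Evaluating at $s=s_j$ gives, for some $c>0$,
$$\diam(S^2,g(t_j))\geq c\,4^{-j}\log\big(c\,16^{-j}L_j\big)\to\infty .$$
This is the second assertion.

Now suppose that some smooth Ricci flow $\tilde g(t)$ attains both $d$ and $\cH^2_d$. Let $g_0$ be a round metric in its conformal class. By \eqref{closed}, we have $d(q,\cdot)\in\cF(\cH^2_d)$ with respect to $g_0$, for every $q$. Away from the cusp, suitable pairs of these functions are smooth local coordinates for $(S^2,d)$. So there the identity map $\iota:(S^2,g_0)\to(S^2,d)$ is a homeomorphism in $W^{1,2}_{loc}$, and
$$\|D\iota\|^2dA\leq\cH^2_d .$$
The absolutely continuous part of $\cH^2_d$ has density $|\det D\iota|$. Thus $\|D\iota\|^2\leq|\det D\iota|$ almost everywhere, and $\iota$ is $1$-quasiconformal, hence conformal. It extends conformally across the puncture. By uniqueness, $\tilde g(t)=g(t)$. This contradicts the unboundedness of the diameter.
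\end{proof}

\end{document}
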